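\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Linear independence and stability of subdivision bases on unstructured hexahedral meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nodal functions of subdivision schemes that extend tensor-product B-splines to unstructured meshes. For Catmull--Clark solids we prove linear independence, with a maximum-norm condition number bounded by an absolute constant, whenever no boundary component of the mesh is a cube with six faces. Among meshes with connected boundary we determine all exceptions. They are the O-grids, such as the seven-block mesh of a ball. For midpoint subdivision we prove Riesz bounds in every dimension and every degree, with constants that do not depend on the mesh. The resulting condition number is at most exponential in the degree, which is the growth already present on Cartesian grids.
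\end{abstract}

\section{Introduction}

Subdivision provides nested spaces of smooth functions on meshes without a global tensor-product structure. For this reason it is a common choice in isogeometric analysis \cite{HCB}, both for shells \cite{COS} and for volumes \cite{BHU}. On hexahedral meshes two schemes are standard: the Catmull--Clark solids of MacCracken and Joy \cite{MJ,JM}, which extend the surface scheme of \cite{CC}, and the multilinear cell averaging of Bajaj, Schaefer, Warren and Xu \cite{BSWX}. The latter belongs to the family of midpoint schemes, which reach any degree by repeated averaging \cite{Pr,ZS,PC}. We refer to \cite{Todo,Dietz} for the gaps in the theory of trivariate subdivision.

A Galerkin method uses one nodal function per control point. Its mass matrix is invertible only if these functions are linearly independent, and well conditioned only if they are stable. For Catmull--Clark and Loop surfaces, independence was settled by Peters and Wu \cite{PW}, who also found that the Catmull--Clark functions are dependent on the cube. Hierarchical systems are treated in \cite{ZJK}. For another bicubic surface scheme, independence is shown in \cite{WLZH} when each irregular element has a regular neighbor. To our knowledge, the question has not been decided on general meshes for Catmull--Clark solids or for midpoint schemes of arbitrary degree. Nor do we know of stability bounds for these schemes that are uniform in the valences.

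In this paper we answer both questions. The nodal functions of Catmull--Clark solids form a uniformly stable basis unless some boundary component is a cube. In contrast with the surface case, there are infinitely many dependent meshes, and we classify those with connected boundary. The nodal functions of midpoint subdivision form a Riesz basis on every mesh, with bounds that depend only on the degree and the dimension.

The two families need different arguments. For Catmull--Clark solids we start from B-spline dual functionals inside the cells and pass in turn to faces, edges and vertices. A triangular correction of this kind was used for spline manifolds in \cite{STV}. For midpoint schemes the stencils are too wide for such an elimination, and we follow a Rayleigh quotient through the subdivision process instead. Its monotonicity under averaging is a discrete form of the log-convexity argument for parabolic equations, see \cite{BT}.

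Section~\ref{sec:setting} fixes the meshes and the schemes. Catmull--Clark solids are treated in Section~\ref{sec:cc} and midpoint subdivision in Section~\ref{sec:mid}. Section~\ref{sec:end} lists what remains open.

\section{Meshes and subdivision spaces}\label{sec:setting}

We first describe the parameter domain, then the subdivision rules, and finally the functions that they generate.

\subsection{Cubical meshes}

\begin{definition}[Cubical mesh]
A \emph{cubical mesh} $K$ of dimension $d$ consists of finitely many copies of $[0,1]^d$, called \emph{cells}, glued isometrically along faces of any dimension. Each cell is embedded, and two cells meet in a common face or not at all. Their union $\Omega$ is the \emph{parameter domain}. If $d=3$ and $\Omega$ is a connected manifold, with or without boundary, we call $K$ a \emph{hexahedral mesh}.
\end{definition}

Vertices, edges, \dots, cells are called \emph{objects}, and in a hexahedral mesh the word \emph{face} is reserved for two-dimensional ones. The definition implies that
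\begin{equation}\label{eq:diag}
\text{an object containing two opposite vertices of an object $\tau$ contains $\tau$.}
\end{equation}
In a hexahedral mesh the link of a vertex is a simplicial sphere or disc. The \emph{valence} of an interior edge is the number of cells around it. The \emph{valence} of a boundary vertex is the number of boundary faces around it. Both are at least three.

We write $K_0=K$ and let $K_{j+1}$ be obtained by splitting each cell of $K_j$ into $2^d$ children. The vertices of $K_{j+1}$ are the centers of the objects of $K_j$, and we identify the two sets. For data $c$ on the vertices, $m(\sigma)$ denotes the mean of $c$ over the vertices of the object $\sigma$.

\subsection{Subdivision rules}

Let $m_i(\sigma)$ be the mean of $m(\tau)$ over the $i$-dimensional objects $\tau\supset\sigma$. Let $m_i^\partial(\sigma)$ be the same mean taken over boundary objects only.

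\begin{definition}[Catmull--Clark solid]
On a hexahedral mesh, the refined data $(Sc)(\sigma)$ are given by Table~\ref{tab:cc}. The interior rules are those of \cite{JM}. On the boundary the surface rules of \cite{CC} are used, as in \cite{BHU}.
\end{definition}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
$\sigma$ & interior & boundary\\ \hline
cell & $m$ & \\
face & $(m_3+m)/2$ & $m$\\
edge & $(m_3+2m_2+(n-3)m)/n$ & $(m_2^\partial+m)/2$\\
vertex & $(m_3+3m_2+3m_1+m)/8$ & $(m_2^\partial+2m_1^\partial+(n-3)m)/n$
\end{tabular}
\caption{The value $(Sc)(\sigma)$, where $n$ is the valence of $\sigma$}\label{tab:cc}
\end{table}

The midpoint schemes are built from four operators. The operator $A$ maps vertex data to cell data by $(Au)(H)=m(H)$. The operator $A^*$ maps cell data to vertex data by taking the mean over the cells at a vertex. Multilinear refinement of vertex data is $(Ru)(\sigma)=m(\sigma)$. Finally, $R_0$ copies the value of a cell to its children.

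\begin{definition}[Midpoint subdivision]
On any cubical mesh, midpoint subdivision of degree $p\ge1$ is
\begin{align*}
S&=(A^*A)^qR &&\text{on vertex data, if } p=2q+1,\\
S&=(AA^*)^qR_0 &&\text{on cell data, if } p=2q .
\end{align*}
\end{definition}

On Cartesian grids this is the Lane--Riesenfeld algorithm for B-splines \cite{LR}. On closed quadrilateral meshes it gives the primal and dual schemes of \cite{Pr,ZS}, and for $d=p=3$ it is the scheme of \cite{BSWX}. The latter paper also allows special rules along boundaries and other creases.

\begin{definition}[Creases]\label{def:crease}
For $0\le i<d$ let $K^{(i)}$ be an $i$-dimensional cubical mesh made of objects of $K$, possibly empty, and put $K^{(d)}=K$. These meshes are refined together with $K$. For a vertex $x$ let $i$ be the least index with $x\in K^{(i)}$, and let $(\widetilde Mu)(x)$ be the value at $x$ of $A^*Au$ computed in $K^{(i)}$. Midpoint subdivision of degree $2q+1$ \emph{with creases} is $S=\widetilde M^qR$.
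\end{definition}

\subsection{Nodal functions}

Given $c=c_0$ on $K$, put $c_j=Sc_{j-1}$ on $K_j$. Let $f_j$ be the piecewise multilinear interpolant of $c_j$, or the piecewise constant one in the case of cell data. The \emph{limit function} is
\[
Tc=\lim_{j\to\infty}f_j\quad\text{in }L^2(\Omega).
\]
The \emph{nodal functions} $B_v$ are the limit functions of the unit vectors, so that $Tc=\sum_v c(v)B_v$. For cell data, existence of the limit is part of Theorem~\ref{thm:riesz}. For vertex data it follows from the next lemma, which also gives dual functionals on a sufficiently fine level.

\begin{lemma}\label{lem:block}
Let $S$ be one of the above schemes for vertex data, of degree $p=2q+1$, with $q=1$ for Catmull--Clark solids. Then $Tc$ exists and $\|Tc\|_\infty\le\|c\|_\infty$. Moreover, let $2^k>2q$ and let $x$ be a vertex of $K_k$ lying in a cell $H$ of $K$. Then there is a function $g$ supported in $H$ such that
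\[
c_k(x)=\int_H Tc\;g\quad\text{for all }c,\qquad \|g\|_\infty\le C_0,
\]
where $C_0$ depends only on $d$, $p$ and $k$.
\end{lemma}

\begin{proof}
Identify $H$ with $[0,1]^d$, and let $b$ be the centered tensor-product B-spline of degree $p$, supported in $[-q-1,q+1]^d$. For $j\ge k$ put
\[
s_j(y)=\sum_{\alpha\in\{0,\dots,2^j\}^d}c_j(2^{-j}\alpha)\,b(2^jy-\alpha),
\qquad Q_j=[q2^{-j},1-q2^{-j}]^d .
\]
The B-splines of level $j+1$ that do not vanish on $Q_j$ have indices in $\{q,\dots,2^{j+1}-q\}^d$. At these vertices $c_{j+1}$ is computed from $c_j|_H$ by the B-spline mask. Hence $s_{j+1}=s_j$ on $Q_j$.

The control nets of a spline converge uniformly to it under refinement \cite{LR}. Therefore the interpolants converge to $s_j$ on $Q_j$. The boxes $Q_j$ exhaust the interior of $H$. All rules are convex combinations, so $|f_j|\le\|c\|_\infty$, and dominated convergence gives the first claim.

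Each B-spline occurring in $s_k$ is nonzero somewhere in the interior of $Q_k$. These B-splines are thus linearly independent on $Q_k$. We take $g$ from the biorthogonal system in their span in $L^2(Q_k)$.
\end{proof}

\section{Catmull--Clark solids}\label{sec:cc}

In this section $K$ is a hexahedral mesh and $S$ is given by Table~\ref{tab:cc}. By Lemma~\ref{lem:block} the limit function determines $c_2$, so it remains to undo two subdivision steps. We do this in Section~\ref{sec:dual} for all meshes outside a small class, which we examine in Section~\ref{sec:class}.

\subsection{Stability and dual basis}\label{sec:dual}

The coefficient of $m$ in Table~\ref{tab:cc} vanishes exactly when $n=3$. This motivates the following notions.

\begin{definition}
A boundary component is \emph{cubic} if it is isomorphic to the six faces of a cube. An edge is \emph{exceptional} if it is interior and has valence three. The \emph{depth} of $K$ is the least $\ell\in\{0,1,\dots,\infty\}$ such that every edge can be moved to a non-exceptional one by at most $\ell$ passages to the opposite edge of a face.
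\end{definition}

The mesh $K_1$ has no cubic boundary component, and its depth is at most one. Indeed, an exceptional edge of $K_1$ is half of an edge of $K$, and it is opposite to an edge of valence four running inside a face of $K$.

\begin{lemma}\label{lem:cube}
Let $v$ be a boundary vertex. If every vertex within two boundary edges of $v$ has valence three, then the boundary component of $v$ is cubic.
\end{lemma}

\begin{proof}
Take a boundary face $v_1v_2v_3v_4$ with $v_1=v$, and let $w_i$ be the third boundary neighbor of $v_i$. The boundary face across $v_iv_{i+1}$ is $v_iv_{i+1}w_{i+1}w_i$. Two faces sharing an edge meet only in that edge, so the eight vertices are distinct. Since $w_1$ and $w_2$ have valence three, the other boundary face at $w_1w_2$ contains the edges $w_1w_4$ and $w_2w_3$. It is therefore $w_1w_2w_3w_4$. The six faces form a closed surface, which must be the whole component.
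\end{proof}

The first \emph{layer} around a vertex consists of the cells containing it. Each further layer adds the cells that meet the previous ones. For an interior vertex $v$ we write $\bar c(v)$ for the mean of $c$ over its neighbors.

\begin{lemma}\label{lem:step}
Suppose that $K$ has no cubic boundary component. Then
\[
\|c\|_\infty\le 23\,\|Sc\|_\infty .
\]
If moreover $K$ has finite depth $\ell$, then for every vertex $v$ there are coefficients $a_{v,\sigma}$, vanishing outside $\ell+3$ layers around $v$, such that
\[
c(v)=\sum_\sigma a_{v,\sigma}(Sc)(\sigma)\quad\text{for all }c,\qquad \sum_\sigma|a_{v,\sigma}|\le 51+18\ell .
\]
\end{lemma}

\begin{proof}
We solve the equations of Table~\ref{tab:cc} for $m$, in order of decreasing dimension. Put $\delta=\|Sc\|_\infty$. Then $|m|\le\delta$ on cells and boundary faces. It follows that $|m|\le3\delta$ on interior faces and on boundary edges. On interior edges and at boundary vertices of valence $n\ge4$ we obtain
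\[
|m|\le\frac{n+1+6}{n-3}\,\delta\le11\delta .
\]
Along a boundary edge $vw$ we have $|c(v)+c(w)|\le6\delta$. By Lemma~\ref{lem:cube}, this gives $|c|\le 23\delta$ at all boundary vertices.

At an interior vertex $m_1=(c+\bar c)/2$, so the vertex rule reads
\begin{equation}\label{eq:vertex}
c+3m_1=\tfrac12(5c+3\bar c)=8\,Sc-m_3-3m_2 .
\end{equation}
The right-hand side is at most $18\delta$ in modulus. If $|c|$ attains its maximum at an interior vertex, then $|5c+3\bar c|\ge2\|c\|_\infty$ there, and $\|c\|_\infty\le18\delta$. This proves the first claim.

Opposite edges $e,e'$ of a face $F$ satisfy $m(e)+m(e')=2m(F)$. With at most $\ell$ such identities we reach a non-exceptional edge, so $|m|\le(11+6\ell)\delta$ on all edges. Then \eqref{eq:vertex} gives $|c(v)|\le(51+18\ell)\delta$ at interior vertices, without any appeal to the maximum. Each step in this derivation, and in the one for boundary vertices, is a linear formula in the values of $Sc$. Each bound is a bound for the absolute sum of its coefficients. The values used lie within $\ell+3$ layers around $v$.
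\end{proof}

We can now state the first main result.

\begin{theorem}\label{thm:cc}
There is an absolute constant $C$ with the following property. If no boundary component of the hexahedral mesh $K$ is cubic, then
\[
C^{-1}\|c\|_\infty\le\Bigl\|\sum_v c(v)B_v\Bigr\|_{L^\infty(\Omega)}\le\|c\|_\infty\qquad\text{for all }c .
\]
In particular, the nodal functions are linearly independent. If $K$ also has finite depth $\ell$, there are functions $g_v$, supported within $\ell+7$ layers around $v$, such that
\[
\int_\Omega B_w\,g_v=\delta_{vw},\qquad \|g_v\|_{L^1(\Omega)}\le C(\ell+1).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:step} on $K$ and on $K_1$, and Lemma~\ref{lem:block} with $k=2$. This gives
\[
\|c\|_\infty\le23^2\|c_2\|_\infty\le23^2C_0\|Tc\|_\infty .
\]
The upper bound is in Lemma~\ref{lem:block}.

For the dual basis, use the second part of Lemma~\ref{lem:step} on $K$, with depth $\ell$, and on $K_1$, with depth at most one. It expresses $c(v)$ through values of $c_2$ within $\ell+7$ layers, with absolute coefficient sum at most $69(51+18\ell)$. Replacing each of these values by its functional from Lemma~\ref{lem:block} yields $g_v$.
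\end{proof}

\begin{remark}
After one refinement both hypotheses hold, with $\ell\le1$. The operator $\phi\mapsto\sum_v\bigl(\int\phi g_v\bigr)B_v$ is then a local projector onto the subdivision space. Its $L^\infty$ norm is bounded by an absolute constant, whatever the valences.
\end{remark}

\subsection{Classification of the dependent meshes}\label{sec:class}

We call $c$ a \emph{relation} if $Tc=0$. Relations can be recognized on the mesh itself.

\begin{lemma}\label{lem:rel}
The data $c$ are a relation if and only if
\begin{enumerate}
\item[(R1)] $m(F)=0$ for every face $F$;
\item[(R2)] $m(e)=0$ for every non-exceptional edge $e$;
\item[(R3)] $c(v)=0$ at every boundary vertex of valence at least four;
\item[(R4)] $5c(v)+3\bar c(v)=0$ at every interior vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:block}, $Tc=0$ is equivalent to $c_2=0$. By Lemma~\ref{lem:step} on $K_1$, this is equivalent to $Sc=0$. Reading Table~\ref{tab:cc} from top to bottom, and using \eqref{eq:vertex}, we see that $Sc=0$ implies (R1)--(R4). The converse follows in the same way, because (R1) implies $m=0$ on all cells.
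\end{proof}

\begin{definition}[O-grid]
Let $\Sigma$ be the boundary mesh of a cube. The \emph{O-grid} $O_L$, $L\ge0$, consists of one central cell surrounded by $L$ shells $\Sigma\times[k-1,k]$, $k=1,\dots,L$. Its vertices are the pairs $(x,k)$ with $x\in\{\pm1\}^3$ and $0\le k\le L$.
\end{definition}

Thus $O_0$ is a single cell, and $O_1$ is the usual decomposition of a ball into seven blocks.

\begin{theorem}\label{thm:class}
The dimension of the space of relations is at most the number of cubic boundary components. If the boundary of $K$ is connected, the nodal functions are linearly dependent if and only if $K$ is an O-grid. In that case the relations are the multiples of
\begin{equation}\label{eq:ogrid}
c(x,k)=(-1)^k\,t_k\,x_1x_2x_3,\qquad t_0=3,\quad t_1=11,\quad t_{k+1}=\tfrac{16}{3}t_k-t_{k-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $c$ be a relation. By (R2) it alternates in sign along boundary edges. By (R3) and Lemma~\ref{lem:cube} it vanishes on the non-cubic components. By (R4),
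\begin{equation}\label{eq:max}
|c(v)|\le\tfrac35\|c\|_\infty\quad\text{at all interior vertices.}
\end{equation}
Hence $c$ is determined by one value on each cubic component. This proves the first claim.

Next we check \eqref{eq:ogrid} on $O_L$. The mean of $c$ vanishes on every edge of every surface $\Sigma\times\{k\}$. Each face contains two opposite edges of this kind, which gives (R1). The remaining edges are radial and exceptional, which gives (R2). Condition (R3) is void. An interior vertex has four neighbors if $k=0$ and five if $k\ge1$. So (R4) reads
\[
20t_0=3(3t_0+t_1),\qquad 25t_k=3(3t_k+t_{k-1}+t_{k+1}),
\]
and these are the equations in \eqref{eq:ogrid}.

It remains to show that a mesh with connected boundary and a relation $c\ne0$ is an O-grid. We use induction on the number of cells. The boundary is cubic, and we normalize $c$ so that $|c|=1$ on it. By \eqref{eq:max}, $|c|\le3/5$ at interior vertices. In view of (R2),
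\begin{equation}\label{eq:spoke}
\text{every edge from a boundary vertex to an interior vertex has valence three.}
\end{equation}

\emph{Step 1: the cells at the boundary.} For a boundary face $F$, let $H_F$ be its cell and $F'$ the opposite face of $H_F$. Conditions (R1) on the four lateral faces and (R2) on the edges of $F$ show that $c$ alternates along the edges of $F'$. In particular $|c|$ is constant on the vertices of $F'$. So these vertices are either all on the boundary or all interior.

In the first case $H_F$ contains all eight boundary vertices. By \eqref{eq:diag} it contains all six boundary faces, and therefore $K=O_0$. From now on we may assume that the second case holds for every $F$.

\emph{Step 2: the link of a boundary vertex $v$.} This link is a simplicial disc whose boundary is a triangle $a_1a_2a_3$. Let $a_1a_2x$ be the triangle of the link at the edge $a_1a_2$. By Step 1 and \eqref{eq:spoke}, $x$ is an interior vertex of the disc of degree three. Let $y$ be its third neighbor. We claim that $y=a_3$.

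Otherwise $y$ represents an interior edge $vz$ of $K$. Suppose that $z$ is an interior vertex. Then $y$ has degree three by \eqref{eq:spoke}, with neighbors $a_1,a_2,x$. So $a_1a_2y$ is a second triangle at the boundary edge $a_1a_2$, which is impossible.

Suppose instead that $z$ is a boundary vertex. By \eqref{eq:diag} it lies in no boundary face together with $v$, so it is antipodal to $v$ in the boundary cube. Let $a_1$ represent the edge $vw$. The face spanned by $vw$ and $vz$ has $w$ and $z$ as opposite vertices. They are also opposite in a boundary face that does not contain $v$. This contradicts \eqref{eq:diag}, and the claim follows.

The three triangles at $x$ thus fill the link. This means that the only cells at $v$ are the three cells $H_F$ with $v\in F$, and that they share one interior edge $vv'$.

\emph{Step 3: removing a shell.} The eight vertices $v'$ are distinct. This is clear for two vertices $v,w$ of a common boundary face. If $v$ and $w$ are antipodal, choose adjacent boundary faces $F\ni v$ and $G\ni w$. The cells $H_F$ and $H_G$ meet exactly in their common lateral face, which does not contain $v'$. Hence $v'\ne w'$. The six cells $H_F$ therefore form a shell $\Sigma\times[0,1]$.

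Let $K^-$ consist of the remaining cells. The link of $v'$ in $K^-$ is a sphere with the open star of one vertex removed, and all other links are unchanged. So $K^-$ is a manifold mesh whose boundary is the cube formed by the faces $F'$. It is connected, because $\Omega$ and this cube are connected.

The restriction of $c$ satisfies (R1)--(R4) on $K^-$. Indeed, $c$ alternates on the new boundary by Step 1, and the interior edges and vertices of $K^-$ have the same neighborhoods as in $K$. The restriction is not zero, since otherwise (R4) at $v'$ would give $c(v)=0$. By induction $K^-$ is an O-grid, and hence so is $K$.
\end{proof}

\begin{remark}
The bound in Theorem~\ref{thm:class} is also attained with two boundary components. On the hollow mesh $\Sigma\times[0,L]$, $L\ge1$, the values $t_0$ and $t_1$ in \eqref{eq:ogrid} are free, so there are two independent relations.
\end{remark}

\section{Midpoint subdivision of arbitrary degree}\label{sec:mid}

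We now let $K$ be any cubical mesh of dimension $d$. The domain need not be a manifold. We first study refinement and averaging separately, then combine them into Riesz bounds, and finally treat creases.

\subsection{Refinement and averaging}

On each mesh $K_j$ we use the norms
\[
\|u\|^2=\sum_H|H|\,2^{-d}\sum_{v\in H}u(v)^2,\qquad \|w\|^2=\sum_H|H|\,w(H)^2
\]
for vertex data $u$ and cell data $w$, where $|H|=2^{-jd}$. With these norms $A^*$ is the adjoint of $A$, and both are contractions. Let $N=A^*A$ on vertex data and $N=AA^*$ on cell data. In both cases $N$ is symmetric and $0\le N\le1$. For $u\ne0$ of either kind we set
\[
\lambda(u)=\frac{\langle Nu,u\rangle}{\|u\|^2}.
\]
This quotient is close to one for slowly varying data. The next two lemmas show that averaging never decreases it, and that refinement moves it towards one at a definite rate.

\begin{lemma}\label{lem:avg}
If $\lambda(u)\ge\lambda>0$, then for every $q\ge0$
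\[
\|N^qu\|\ge\lambda^q\|u\|,\qquad \lambda(N^qu)\ge\lambda,\qquad \|u-N^qu\|^2\le q(1-\lambda)\|u\|^2 .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the spectral measure of $u/\|u\|$ for $N$. It is a probability measure on $[0,1]$ with mean $\lambda(u)$. Jensen's inequality gives $\int x^{2q}d\mu\ge\lambda^{2q}$. Chebyshev's inequality for two nondecreasing functions gives
\[
\int x^{2q+1}d\mu\ge\int x\,d\mu\int x^{2q}d\mu .
\]
The last claim follows from $(1-x^q)^2\le q(1-x)$ on $[0,1]$.
\end{proof}

For vertex data we write $Iu$ for the piecewise multilinear interpolant, and $\rho(u)=1/\lambda(u)-1\in[0,\infty]$.

\begin{lemma}\label{lem:ref}
For vertex data $u\ne0$,
\begin{gather}
\rho(Ru)\le\min\{2^d-1,\ \rho(u)/4\},\label{eq:rho}\\
\max\{2^{-d},\lambda(u)\}\,\|u\|^2\le\|Ru\|^2\le\|u\|^2,\label{eq:Rnorm}\\
\lambda(u)\|u\|^2\le\|Iu\|_{L^2(\Omega)}^2\le\|u\|^2 .\label{eq:Inorm}
\end{gather}
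For cell data $w\ne0$ we have $\|R_0w\|=\|w\|$ and
\begin{equation}\label{eq:theta}
1-\lambda(R_0w)\le\theta\,(1-\lambda(w)),\qquad\theta=1-2^{-d}.
\end{equation}
\end{lemma}

\begin{proof}
Parametrize each cell $H$ by $[-1,1]^d$, write
\[
Iu=\sum_{J\subset\{1,\dots,d\}}\hat u_H(J)\prod_{i\in J}x_i ,
\qquad\text{and put}\qquad
E_i=\sum_H|H|\sum_{|J|=i}\hat u_H(J)^2 .
\]
Each squared norm below integrates $(Iu)^2$ over every cell against a product of symmetric probability measures on $[-1,1]$. The monomials are orthogonal for such a measure. If its one-dimensional factor has second moment $t$, the result is $\sum_it^iE_i$. In this way we obtain
\begin{gather*}
\|u\|^2=\sum_iE_i,\qquad \|Au\|^2=E_0,\qquad \|Iu\|_{L^2}^2=\sum_i3^{-i}E_i,\\
\|Ru\|^2=\sum_i2^{-i}E_i,\qquad \|ARu\|^2=\sum_i4^{-i}E_i .
\end{gather*}
For $Ru$ the factor has weights $\frac14,\frac12,\frac14$ at $-1,0,1$. For $ARu$ it has equal weights at $\pm\frac12$. Inequalities \eqref{eq:Rnorm} and \eqref{eq:Inorm} follow at once. Moreover,
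\[
\rho(Ru)=\frac{\sum_{i\ge1}(2^{-i}-4^{-i})E_i}{\sum_{i\ge0}4^{-i}E_i},\qquad
\rho(u)=\frac{\sum_{i\ge1}E_i}{E_0}.
\]
Since $2^{-i}-4^{-i}$ is at most $(2^d-1)4^{-i}$ and at most $1/4$, we get \eqref{eq:rho}.

For cell data, the identity $\|R_0w\|=\|w\|$ is clear. Let $\omega$ be the volume of a cell, let $\bar w_\sigma$ be the mean of $w$ over the cells containing $\sigma$, and put $D(\sigma)=\sum_{H\supset\sigma}(w(H)-\bar w_\sigma)^2$. The center of $\sigma$ lies in $2^{\dim\sigma}$ children of each such cell. Hence
\begin{align*}
\|w\|^2-\|A^*w\|^2&=\omega\,2^{-d}\sum_vD(v),\\
\|R_0w\|^2-\|A^*R_0w\|^2&=\omega\,4^{-d}\sum_\sigma2^{\dim\sigma}D(\sigma).
\end{align*}
We have $D(\sigma)=0$ if $\sigma$ is a cell. Otherwise, since the mean minimizes the sum of squared deviations,
\[
2^{\dim\sigma}D(\sigma)\le\sum_{v\in\sigma}\sum_{H\supset\sigma}(w(H)-\bar w_v)^2 .
\]
Each pair $v\in H$ occurs for exactly $2^d-1$ objects $\sigma\ne H$. Summation over $\sigma$ gives \eqref{eq:theta}.
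\end{proof}

\subsection{Riesz bounds}

Iterating the two lemmas gives the second main result.

\begin{theorem}\label{thm:riesz}
Let $K$ be any cubical mesh of dimension $d$, and let $S$ be midpoint subdivision of degree $p\ge1$. Then the limit functions exist, and
\[
2^{-d}G^{-p}\,\|c\|^2\le\Bigl\|\sum_vc(v)B_v\Bigr\|_{L^2(\Omega)}^2\le\|c\|^2\qquad\text{for all }c,
\]
where
\[
G=\prod_{j\ge0}\bigl(1+(2^d-1)4^{-j}\bigr)\ \text{ for odd }p,\qquad
G=\prod_{j\ge1}\bigl(1-\theta^j\bigr)^{-1}\ \text{ for even }p .
\]
In particular, the nodal functions are linearly independent.
\end{theorem}

\begin{proof}
Let $c\ne0$. Since $N$, $R$ and $R_0$ are contractions, $\|c_j\|\le\|c\|$ for all $j$. The upper bound will follow from this and \eqref{eq:Inorm} once the limit exists.

First let $p=2q+1$, and put
\[
\lambda_j=\bigl(1+(2^d-1)4^{1-j}\bigr)^{-1},\qquad j\ge1 .
\]
The first bound in \eqref{eq:rho} gives $\lambda(Rc_0)\ge\lambda_1$. If $\lambda(Rc_{j-1})\ge\lambda_j$, then Lemma~\ref{lem:avg} gives
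\[
\|c_j\|\ge\lambda_j^q\|Rc_{j-1}\|>0,\qquad\lambda(c_j)\ge\lambda_j .
\]
The second bound in \eqref{eq:rho} then yields $\lambda(Rc_j)\ge\lambda_{j+1}$. So these inequalities hold for all $j$.

By \eqref{eq:Rnorm} we have $\|Rc_0\|^2\ge2^{-d}\|c\|^2$, and $\|Rc_j\|^2\ge\lambda_j\|c_j\|^2$ for $j\ge1$. Combining these estimates with \eqref{eq:Inorm}, we find
\[
\|f_j\|_{L^2}^2\ge\lambda_j\|c_j\|^2\ge2^{-d}\prod_{i=1}^j\lambda_i^{2q+1}\,\|c\|^2\ge2^{-d}G^{-p}\|c\|^2 .
\]
The limit exists by Lemma~\ref{lem:block}, and the lower bound passes to it.

Now let $p=2q$, and put $\lambda_j=1-\theta^j$. Starting from $\lambda(c_0)\ge0$, we apply \eqref{eq:theta} and Lemma~\ref{lem:avg} alternately. For all $j\ge1$ this gives
\[
\lambda(R_0c_{j-1})\ge\lambda_j,\qquad\lambda(c_j)\ge\lambda_j,\qquad\|c_j\|\ge\lambda_j^q\|c_{j-1}\| .
\]
Hence $\|f_j\|_{L^2}^2=\|c_j\|^2\ge G^{-p}\|c\|^2$. The last inequality of Lemma~\ref{lem:avg} gives
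\[
\|f_j-f_{j-1}\|_{L^2}^2=\|(1-N^q)R_0c_{j-1}\|^2\le q\,\theta^j\|c\|^2 .
\]
Thus $f_j$ converges in $L^2(\Omega)$, and both bounds pass to the limit.
\end{proof}

\begin{remark}
Subdivision preserves constants and integrals. Consequently, the weight of $c(v)^2$ in $\|c\|^2$ is $\int_\Omega B_v$, which is a row sum of the mass matrix on $\Omega$. Theorem~\ref{thm:riesz} therefore says that the row-sum lumped mass matrix preconditions the mass matrix with condition number at most $2^dG^p$, on every mesh.
\end{remark}

\begin{remark}
Exponential growth in $p$ cannot be avoided. On a periodic Cartesian grid with an even number of cells per direction, constant data give $\|Tc\|_{L^2}=\|c\|$. For alternating data, the Fourier transform of the B-spline gives
\[
\frac{\|Tc\|_{L^2}^2}{\|c\|^2}
=\Bigl(2\Bigl(\frac2\pi\Bigr)^{2p+2}\sum_{k\ge0}(2k+1)^{-2p-2}\Bigr)^d\le\Bigl(\frac2\pi\Bigr)^{2pd}.
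\]
So $G$ cannot be replaced by any number below $(\pi/2)^{2d}$. Table~\ref{tab:G} compares the two values.
\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{lccc}
 & $d=1$ & $d=2$ & $d=3$\\ \hline
$G$ for odd $p$, rounded up & $2.72$ & $8.84$ & $36.4$\\
$(\pi/2)^{2d}$, rounded down & $2.46$ & $6.08$ & $15.0$
\end{tabular}
\caption{Growth factor of the condition number per degree: upper bound on all meshes and lower bound on Cartesian grids}\label{tab:G}
\end{table}

\subsection{Creases}

With the rules of Definition~\ref{def:crease} the averaging operator is no longer symmetric. It is, however, block triangular with positive semidefinite diagonal blocks. This is enough for independence.

\begin{proposition}\label{prop:crease}
For midpoint subdivision of odd degree with creases, the nodal functions are linearly independent on every cubical mesh.
\end{proposition}

\begin{proof}
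By Lemma~\ref{lem:block}, $Tc=0$ implies $c_k=0$ for some $k$. It therefore suffices to show that $\widetilde M^qRc=0$ implies $c=0$ on an arbitrary mesh. This is clear for $q=0$, so let $q\ge1$. We prove that $c$ vanishes on $K^{(i)}$ by induction on $i$.

Let $Z$ be the set of refined vertices on creases of dimension less than $i$. By the inductive hypothesis $Rc=0$ on $Z$. The values of $\widetilde Mu$ on $Z$ depend only on those of $u$ on $Z$. Hence all iterates $\widetilde M^lRc$ vanish on $Z$.

Now restrict to the refinement of $K^{(i)}$, with its own norm and its own operators $A$ and $N$. Let $u=Rc$, and let $P$ be the orthogonal projection that sets the values on $Z$ to zero. Then $Pu=u$, and $\widetilde M^qRc=(PNP)^qu$ on this mesh. Since $PNP$ is symmetric, $(PNP)^qu=0$ implies $PNPu=0$. Therefore
\[
\|ARc\|^2=\langle PNPu,u\rangle=0 .
\]
The formulas in the proof of Lemma~\ref{lem:ref} give $\|ARc\|^2\ge4^{-i}\|c\|^2$ on $K^{(i)}$. So $c$ vanishes there, and the case $i=d$ completes the proof.
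\end{proof}

\section{Conclusion and possible extensions}\label{sec:end}

We have shown that the nodal functions of Catmull--Clark solids are linearly independent and uniformly stable unless a boundary component is cubic, and that the O-grids are the only dependent meshes with connected boundary. One refinement removes all dependences and provides a local dual basis. For midpoint subdivision no exceptional mesh exists in any dimension or degree, and the Riesz bounds do not depend on the valences.

For meshes with several boundary components, at least one of them cubic, Lemma~\ref{lem:rel} decides independence and Theorem~\ref{thm:class} bounds the number of relations. We have not given a combinatorial list of the dependent meshes in that case.

For midpoint subdivision we have not determined the best base of the exponential in Theorem~\ref{thm:riesz}. We also do not know whether a mesh-independent bound holds in the maximum norm for every degree. With creases we have proved independence only.

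Finally, independence and maximum-norm stability carry over unchanged to a physical domain parametrized by a homeomorphism. The $L^2$ bounds refer to the measure of the parameter domain, and transferring them requires control of the Jacobian near extraordinary edges and vertices.

\end{document}
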